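\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\mathfrak p}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}

\title{On the Space of Symmetric Operators with Multiple Excited States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Agrachev found an exact sequence of cohomology groups attached to
multiple ground states of self-adjoint operators. We compute its maps
in explicit bases for an arbitrary pattern of multiple eigenvalues,
and give a necessary and sufficient condition for exactness. The
results hold for the isotropy representation of every symmetric space
of noncompact type. For ground states of real operators we also treat
integer coefficients and obtain an exact sequence at odd primes.
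\end{abstract}

\section{Introduction}

Let $\p$ be the space of traceless self-adjoint operators on
$\mathbb R^n$, $\mathbb C^n$ or $\mathbb H^n$, with eigenvalues
$\lambda_1\le\cdots\le\lambda_n$. A set $J\subset\{1,\ldots,n-1\}$
prescribes a pattern of multiple eigenvalues. We put
$$
Z_J=\{A\in\p:\lambda_j(A)=\lambda_{j+1}(A),\ \forall j\in J\},\qquad
\cH(J)=H^*(\p,\p\setminus Z_J).
$$
For the moment the coefficients are $\mathbb Z_2$ in the real case and
$\mathbb Z$ in the other two. The cycle $\lambda_k=\lambda_{k+1}$ has
a dual class $\Gamma_k\in\cH(\{k\})$, and the product with $\Gamma_k$
is a map $\mathbf d_k:\cH(J)\to\cH(J\cup\{k\})$. Write
$[a,k]=\{a,\ldots,k\}$. The main result of Agrachev
\cite[Theorem~2]{Ag} is that, in the real and complex cases,
$$
0\to\cH(\emptyset)\stackrel{\mathbf d_1}{\to}\cH(\{1\})
\stackrel{\mathbf d_2}{\to}\cH([1,2])\to\cdots
\stackrel{\mathbf d_{n-1}}{\to}\cH([1,n-1])\to0 \eqno(1)
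$$
is exact. This sequence concerns the lowest eigenvalue only, and in
the real case it carries no information at odd primes.

We compute $\mathbf d_k$ for all $J$ not containing $k$. The group
$\cH(J)$ has a basis indexed by the permutations with descent set $J$
(Theorem~1). In this basis $\mathbf d_k$ exchanges the entries in
positions $k,k+1$ when the result has descent set $J\cup\{k\}$, and
gives zero otherwise. Theorem~2 is a formula of this kind for the
product with the class of any coorientable $Z_L$. It is valid over any
coefficient ring and in the isotropy representation of any symmetric
space of noncompact type. Singular values of rectangular matrices are
one of the cases covered.

Our main result, Theorem~3, finds the homology at every place where
two adjacent maps $\mathbf d$ are composed, and decides from the
Dynkin diagram whether it vanishes. In particular, each excited level
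$a\le n-2$ has its own exact sequence
$$
0\to\mathcal K_a\to\cH(\{a\})\stackrel{\mathbf d_{a+1}}{\to}
\cH([a,a+1])\to\cdots\stackrel{\mathbf d_{n-1}}{\to}\cH([a,n-1])\to0,
\eqno(2)
$$
where $\mathcal K_a$ is free of rank $a$. Sequence (1) is the case
$a=1$. Theorem~4 treats real ground states over $\mathbb Z$. Double
eigenvalues are there replaced by triple ones, and the resulting
sequences become exact once 2 is inverted. We do not compute the
homology of the corresponding integral sequences for real excited
states.

The first new case of (2) is $n=4$, $a=2$. For Hermitian matrices,
$\cH(\{2\})$ has generators $1324$, $2314$, $1423$, $2413$, $3412$ of
degrees $3,5,5,7,9$. The map $\mathbf d_3$ kills the first two. It
sends the others, up to sign, to the generators $1432$, $2431$, $3421$
of $\cH(\{2,3\})$, of degrees $8,10,12$.

The stratification by multiplicities was studied by Arnold \cite{Ar},
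Shapiro and Vainshtein \cite{ShVa} and Vassiliev \cite{Va}. The groups
in (1) are described in \cite[Theorem~1]{Ag}; for the real case with
integer coefficients see Berkolaiko and Zelenko \cite{BeZe}. Products
with $\Gamma_k$ serve as differentials in \cite{AgLe} and \cite{Ag1}.
Iliasov et al.\ \cite{Il} recently studied the linking of degeneracy
loci in the ten Altland--Zirnbauer classes, for matrices of minimal
size. Sorting cells by descent sets is a standard device for buildings
(see \cite{Da}), and Theorem~1 adapts it to our setting. Theorem~2 is
suggested by the action of divided differences on Schubert classes
\cite{BGG}. To our knowledge Theorems 2--4 are new, apart from the
exactness of (1), which is not used in the proofs.

Section~2 fixes notation and cuts $\p$ into simple pieces. Section~3
contains the theorems and their proofs. Throughout, $R$ is a nonzero
commutative coefficient ring with unit and $\bar H$ is Borel--Moore
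homology. Its properties, and those of Weyl groups, are collected in
the appendices.

\section{Preliminaries}

Let $G$ be a connected noncompact real semisimple Lie group with
finite center, $\mathfrak g=\mathfrak k\oplus\p$ a Cartan
decomposition, $K$ the corresponding maximal compact subgroup and
$\mathfrak a\subset\p$ a maximal abelian subspace. Let $W$ be the Weyl
group, $S$ its set of simple reflections, and $\alpha_s$, $s\in S$,
the simple restricted roots. We denote the order of $st$ by $m_{st}$
and call $s,t$ {\it neighbors} if $m_{st}\ge3$. Put
$\mu_s=\dim\mathfrak g_{\alpha_s}+\dim\mathfrak g_{2\alpha_s}$ and
$$
d(w)=\mu_{s_1}+\cdots+\mu_{s_l},\qquad D(w)=\{s\in S: ws<w\},
$$
where $w=s_1\cdots s_l$ is a reduced word and $<$ is the Bruhat order.
The subgroup generated by $I\subset S$ is $W_I$, and its longest
element is $w_I$. The flag manifold of type $I$ is $F_I=K/K_I$. We
write $F=F_\emptyset$ and denote by $\pi_I:F\to F_I$ the projection.

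For $g\in[0,\infty)^S$ define $H_g\in\mathfrak a$ by
$\alpha_s(H_g)=g_s$, and let $I(g)=\{s:g_s=0\}$. We use three standard
facts (see \cite[Ch.~VI, VII]{Kn} and \cite{DKV}).

\smallskip\noindent
(P1) The map $\Phi:F\times[0,\infty)^S\to\p$,
$\Phi(kK_\emptyset,g)=\mathrm{Ad}(k)H_g$, is proper and onto. We have
$\Phi(x,g)=\Phi(x',g')$ exactly when $g=g'$ and
$\pi_{I(g)}(x)=\pi_{I(g)}(x')$. The {\it gaps} $g_s$ are thus
continuous functions on $\p$.

\smallskip\noindent
(P2) $F$ is the disjoint union of the opposite Bruhat cells $C_w$,
$w\in W$. The cell $C_w$ is a Euclidean space of codimension $d(w)$,
and $\overline{C_w}=\bigcup_{v\ge w}C_v$. The sets $\pi_I(C_w)$ are
the cells of $F_I$, and
$\pi_I^{-1}\pi_I(C_w)=\bigcup_{v\in wW_I}C_v$. If $I\subset D(w)$,
then $\pi_I$ maps $C_w$ diffeomorphically onto its image.

\smallskip\noindent
(P3) For $L\subset S$, let $V_L$ be the quotient of
$F\times[0,\infty)^L$ by the relation in (P1), where now
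$I(g)\subset L$. Then $V_L\to F_L$ is a vector bundle of rank
$d(w_L)+|L|$ with zero section $\{g=0\}$. Indeed, (P1) for the Levi
subgroup identifies it with $K\times_{K_L}\p_L$, where $\p_L$ is the
intersection of $\p$ with the subalgebra generated by
$\mathfrak g_{\pm\alpha_s}$, $s\in L$.

\smallskip
For $J\subset S$ we set
$$
Z_J=\{A\in\p: g_s(A)=0,\ \forall s\in J\},\qquad
\cH(J)=H^*(\p,\p\setminus Z_J;R).
$$
The stratum
$Z_J^\circ=\{I(g)=J\}\cong F_J\times(0,\infty)^{S\setminus J}$ is open
in $Z_J$.

Self-adjoint operators correspond to $G=SL_n(\mathbb R)$,
$SL_n(\mathbb C)$, $SL_n(\mathbb H)$. In these cases $W$ is the
symmetric group, $S=[1,n-1]$, $g_k=\lambda_{k+1}-\lambda_k$ and
$D(w)=\{k:w(k)>w(k+1)\}$. All $\mu_s$ equal one number $\mu=1,2,4$
respectively, and $\p_L$ consists of block-diagonal operators with
traceless blocks. The pairs used in \cite{Ag} are homotopy equivalent
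to our pairs $(\p,\p\setminus Z_J)$.

The following result is due to Kocherlakota \cite{Ko}; see also
\cite{RaSM}. The explicit form for $SL_n(\mathbb R)$ is given in
\cite{LaRa}. Our cells are the translates by $w_S$ of the cells
indexed there by $w_Sw$.

\begin{prop}
All incidence numbers of the Bruhat cells of $F_J$ are $0$ or $\pm2$.
Let $G=SL_n(\mathbb R)$, $J\subset D(w)\cap D(v)$ and $d(v)=d(w)+1$.
Then the incidence number of $\pi_J(C_w)$ and $\pi_J(C_v)$ is nonzero
if and only if $v$ is obtained from $w$ by exchanging two entries
whose positions differ by an even number.
\end{prop}

If all $\mu_s\ge2$, the incidence numbers vanish for dimensional
reasons, by (B1). We call the coefficients {\it standard} if either
$R=\mathbb Z_2$, or $R=\mathbb Z$ and all $\mu_s\ge2$. With standard
coefficients the cellular differential of every $F_J$ is zero.

Let $A=\Phi(x,g)$ with $x\in C_v$, and let $w(A)$ be the longest
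element of $vW_{I(g)}$. It depends only on $A$, by (P1) and (P2).
Moreover $w(A)\ge v$ and $I(g)\subset D(w(A))$. The sets
$E_w=\{A:w(A)=w\}$ form a partition of $\p$.

\begin{prop}
(a) If $U\subset W$ is an upper set for the Bruhat order, then
$\bigcup_{w\in U}E_w$ is closed.

(b) $\Phi$ maps $C_w\times\{g:I(g)\subset D(w)\}$ homeomorphically
onto $E_w$.
\end{prop}
{\bf Proof.} The union in (a) is the image of the closed set
$\bigcup_{w\in U}C_w\times[0,\infty)^S$ under the proper map $\Phi$.
The map in (b) is bijective by (P1) and (P2). Suppose that
$x\in C_v$, $v\ge w$ and $\Phi(x,g)\in E_w$. Then $w\ge v$, so $v=w$
and $I(g)\subset D(w)$. The source of our bijection is therefore the
full preimage of $E_w$ in the closed set
$\overline{C_w}\times[0,\infty)^S$. Hence the bijection is proper, and
so it is a homeomorphism. \qquad$\square$

\medskip
It follows that $E_w\cap Z_J$ is empty unless $J\subset D(w)$, and
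that for $J\subset D(w)$
$$
E_w\cap Z_J\cong C_w\times(0,\infty)^{S\setminus D(w)}
\times[0,\infty)^{D(w)\setminus J}.
$$
If $D(w)=J$, this is an open cell $e_w$ of codimension $d(w)+|J|$ in
$\p$. In all other cases it is empty or has a factor $[0,\infty)$, so
$$
\bar H(E_w\cap Z_J)=0\quad\mbox{whenever}\quad D(w)\ne J. \eqno(3)
$$

\section{Main Results}

\begin{theorem}
$\cH(J)$ is the cohomology of a complex $\cC(J)$ of free $R$-modules
with basis $\{[w]:D(w)=J\}$, where $\deg[w]=d(w)+|J|$. The map
$[w]\mapsto\pi_J(C_w)$ identifies $\cC(J)$, up to signs and regrading,
with a subcomplex of the cellular chain complex of $F_J$. With
standard coefficients, $\cH(J)=\cC(J)$.
\end{theorem}
{\bf Proof.} By duality $\cH(J)=\bar H(Z_J)$, graded by codimension.
We filter $Z_J$ by the closed sets
$$
Z_J^q=Z_J\cap\bigcup_{d(w)\ge q}E_w .
$$
By Proposition~2(a), the layer $Z_J^q\setminus Z_J^{q+1}$ is the
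topological disjoint union of the sets $E_w\cap Z_J$ with $d(w)=q$. By
(3), its homology is concentrated in codimension $q+|J|$ and is freely
generated by the fundamental classes $[w]$ of the cells $e_w$. Now
(A2) gives the complex $\cC(J)$.

On the open subset $Z_J^\circ$ our filtration is the product of the
filtration of $F_J$ by skeleta with $(0,\infty)^{S\setminus J}$.
Restriction to $Z_J^\circ$ is therefore a map from $\cC(J)$ to the
cellular complex of $F_J$. It sends $[w]$ to $\pm\pi_J(C_w)$, so it is
injective. The last assertion follows from Proposition~1.
\qquad$\square$

\medskip
The only generator of lowest degree in $\cC(L)$ is $[w_L]$, and it
corresponds to the top cell of $F_L$. Thus it is a cocycle exactly
when $F_L$ is orientable over $R$, which is always so for standard
coefficients. In that case we denote its class by $\Gamma_L\in\cH(L)$.
It restricts to a fundamental class of $Z_L^\circ$. We abbreviate
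$\Gamma_{\{s\}}$ to $\Gamma_s$. This class generates the lowest group
of $\cH(\{s\})$, so for operators it agrees up to sign with the class
of \cite{Ag}.

\begin{theorem}
Let $J\cap L=\emptyset$, and let $F_L$ be orientable over $R$. The
product with $\Gamma_L$, acting from $\cH(J)$ to $\cH(J\cup L)$, is
induced by a map $\cC(J)\to\cC(J\cup L)$ that commutes with the
differentials up to sign and is given by
$$
[w]\mapsto
\begin{cases}
\pm[ww_L],&\mbox{if } D(ww_L)=J\cup L,\\
0,&\mbox{otherwise.}
\end{cases}
$$
\end{theorem}
{\bf Proof.} Put $r=d(w_L)$, and let $\hat w$ be the longest element
of $wW_L$. We use a second filtration of $Z_J$,
$$
Y^q=Z_J\cap\bigcup_{d(\hat w)\ge q+r}E_w .
$$
These sets are closed because $w\mapsto\hat w$ preserves the Bruhat
order, see (B1). If $E_w$ meets $Z_L$, then $L\subset D(w)$ and
$\hat w=w$. Hence
$$
Y^q\cap Z_L=Z_{J\cup L}^{q+r}. \eqno(4)
$$

\begin{lemma}
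We have $Y^q\subset Z_J^q$, and this inclusion induces an isomorphism
of Borel--Moore homology for every $q$.
\end{lemma}
{\bf Proof.} The inclusion holds since $d(\hat w)\le d(w)+r$. If
$D(w)=J$, then $w$ is the shortest element of $wW_L$, so
$\hat w=ww_L$ and $d(\hat w)=d(w)+r$. Therefore $Z_J^q\setminus Y^q$
is a union of sets $E_w\cap Z_J$ with $D(w)\ne J$. Filtering it by
$d(w)$ and using (3), we see that its homology is zero.
\qquad$\square$

\medskip
By the five lemma, the filtration $Y^q$ defines the same complex
$\cC(J)$. By (4) and (A3), the cap product with $\Gamma_L$ maps the
exact sequences of this filtration to those of the filtration
$Z_{J\cup L}^{q+r}$. We obtain a map $\cC(J)\to\cC(J\cup L)$ inducing
the product with $\Gamma_L$, and we have to evaluate it on the layers.

By Proposition~2(a), the layer $Y^q\setminus Y^{q+1}$ is the
topological disjoint union of the sets
$$
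B_\omega=Z_J\cap\bigcup_{v\in\omega}E_v,
$$
where $\omega$ runs over the cosets of $W_L$ whose longest element has
$d=q+r$. Let $D(w)=J$ and $\omega=wW_L$. No other element of $\omega$
has descent set $J$. So $\bar H(B_\omega)$ is generated by $[w]$, the
class that restricts to the fundamental class of the open subset
$e_w$. The image of $[w]$ lies in the homology of
$$
B_\omega\cap Z_L=E_{\hat w}\cap Z_{J\cup L}.
$$
By (3), this group is zero unless $D(\hat w)=J\cup L$. The remaining
case rests on the next lemma.

\begin{lemma}
If $D(w)=J$ and $D(\hat w)=J\cup L$, then $B_\omega$ is a vector
bundle with zero section $B_\omega\cap Z_L=e_{\hat w}$, and $\Gamma_L$
restricts to a Thom class of this bundle.
\end{lemma}
{\bf Proof.} The map $\Phi$ factors through a proper map
$$
\Psi:V_L\times[0,\infty)^{S\setminus L}\to\p,
$$
and $\Psi^{-1}(Z_L)$ is the zero section. The restriction of $\Psi$ to
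$V_L\times(0,\infty)^{S\setminus L}$ is a homeomorphism onto an open
subset of $\p$, and it takes the zero section onto $Z_L^\circ$. Over
this subset $\Psi^*\Gamma_L$ is dual to the zero section, so it is a
Thom class. By homotopy invariance it is a Thom class over the whole
of $F_L\times[0,\infty)^{S\setminus L}$.

Let $X=\pi_L(C_w)$ and
$O=\{g\in[0,\infty)^{S\setminus L}:I(g)=J\}$. It suffices to show that
$\Psi$ maps $V_L|_X\times O$ homeomorphically onto $B_\omega$.

Any $v\in\omega$ lies on a chain from $w$ to $\hat w$ in which each
step is a length-increasing right multiplication by an element of $L$.
By (B2), such a step creates no descent outside $L$. Thus
$D(\hat w)\setminus L\subset D(v)\setminus L\subset D(w)$, that is,
$$
D(v)\setminus L=J,\quad\forall v\in\omega. \eqno(5)
$$
By (P2), every point of $V_L|_X\times O$ has a unique representative
$(x,g)$ with $x\in C_v$, $v\in\omega$ and $I(g)\cap L\subset D(v)$. In
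view of (5), these representatives are exactly the pairs with
$x\in C_v$, $v\in\omega$ and $J\subset I(g)\subset D(v)$.
Proposition~2(b) now shows that our map is a bijection onto
$B_\omega$.

To see that it is proper, take a point of the closed set
$V_L|_{\overline X}\times[0,\infty)^{S\setminus L}$. It is represented
by $(x,g)$ with $x\in C_v$ and $\hat v\ge\hat w$. Suppose that
$\Phi(x,g)\in E_u\cap Z_J$ for some $u\in\omega$. Then $u\ge v$, hence
$\hat w=\hat u\ge\hat v$ and $v\in\omega$. Also
$J\subset I(g)\subset D(u)$, so $I(g)\setminus L=J$ by (5). Thus
$V_L|_X\times O$ is the full preimage of $B_\omega$ in this closed
set, and our bijection is a homeomorphism. \qquad$\square$

\medskip
In the situation of Lemma~2, $B_\omega$ is a Euclidean space with
fundamental class $[w]$. Its cap product with the Thom class is, up to
sign, the fundamental class $[\hat w]$ of the zero section. Theorem~2
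is proved. \qquad$\square$

\medskip
We turn to exactness. For $t\notin J$, let
$\mathbf d_t:\cH(J)\to\cH(J\cup\{t\})$ be the product with $\Gamma_t$.

\begin{theorem}
Let the coefficients be standard and let $t\notin J$.

(a) The map $\mathbf d_t$ is injective if and only if no neighbor of
$t$ is in $J$. It is surjective if and only if all neighbors of $t$
are in $J$.

(b) Let $s\in J$ be a neighbor of $t$. Then
$$
\cH(J\setminus\{s\})\stackrel{\mathbf d_s}{\longrightarrow}\cH(J)
\stackrel{\mathbf d_t}{\longrightarrow}\cH(J\cup\{t\}) \eqno(6)
$$
is a complex. Its homology at $\cH(J)$ is free, with the basis formed
by the $[w]$ such that
$$
D(w)=J,\qquad D(ws)\ne J\setminus\{s\},\qquad D(wt)\ne J\cup\{t\}.
$$

(c) The complex (6) is exact if and only if $m_{st}=3$, every neighbor
of $s$ other than $t$ is in $J$, and no neighbor of $t$ other than $s$
is in $J$.
\end{theorem}
{\bf Proof.} By Theorem~2, each map $\mathbf d$ sends a basis element
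to zero or, up to sign, to a basis element, and distinct elements have
distinct nonzero images. Kernels and images are therefore spanned by
parts of the bases.

Represent an element $w$ with $D(w)=J$ by a generic vector
$h\in\mathbb R^S$ as in (B2). The only constraint on $h$ is that
$h_r<0$ exactly for $r\in J$. Put $b_{rs}=2\cos(\pi/m_{rs})$. This
number is $0$ for $m_{rs}=2$, is $1$ for $m_{rs}=3$, and exceeds $1$
for $m_{rs}\ge4$.

For $t\notin J$, we have $\mathbf d_t[w]=0$ exactly when
$D(wt)\ne J\cup\{t\}$. By (B2) this means that
$$
|h_r|<b_{rt}h_t\quad\mbox{for some neighbor $r\in J$ of $t$.} \eqno(7)
$$
For $s\in J$, the element $[w]$ is outside the image of $\mathbf d_s$
exactly when $D(ws)\ne J\setminus\{s\}$. This means that
$$
h_r<b_{rs}|h_s|\quad\mbox{for some neighbor $r\notin J$ of $s$.}
\eqno(8)
$$
Each of these conditions can be satisfied as soon as a neighbor of the
required kind exists. This gives (a); for surjectivity, apply (8) with
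$J\cup\{t\}$ and $t$ in place of $J$ and $s$.

Now let $s,t$ be neighbors. If (8) fails, then
$h_t>b_{st}|h_s|\ge|h_s|$, and so (7) holds with $r=s$. Thus
$\mathrm{im}\,\mathbf d_s\subset\ker\mathbf d_t$, and the quotient has
a basis formed by the $[w]$ that satisfy both (7) and (8). This is
(b).

Under the conditions of (c), inequality (7) reads $|h_s|<h_t$ and (8)
reads $h_t<|h_s|$. They are incompatible, so (6) is exact. If one of
the conditions fails, we satisfy (7) and (8) simultaneously as
follows.
\begin{itemize}
\item If $m_{st}\ge4$, take $h_t$ close to $|h_s|$.
\item If $s$ has a neighbor $r\notin J$, $r\ne t$, take
$h_r<|h_s|<h_t$.
\item If $t$ has a neighbor $r\in J$, $r\ne s$, take
$|h_r|<h_t<|h_s|$. \qquad$\square$
\end{itemize}

For operators and $s=k$, $t=k+1$, the criterion says that (6) is exact
if and only if $k+2\notin J$ and either $k=1$ or $k-1\in J$. In words,
the growing eigenvalue must be the lowest one or be prescribed to be
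at least triple, and no multiplicity may be prescribed for the next
eigenvalue.

\begin{corollary}
For real, complex or quaternionic self-adjoint operators, standard
coefficients and $1\le a\le n-2$, the sequence (2) is exact. The
module $\mathcal K_a=\ker\mathbf d_{a+1}$ is free, with one generator
in each of the degrees $\mu j+1$, $j=1,\ldots,a$.
\end{corollary}
{\bf Proof.} Exactness at $\cH([a,k])$ follows from Theorem~3(c) for
$a<k<n-1$, and from Theorem~3(a) for $k=n-1$. Let $D(w)=\{a\}$.
Exchanging the entries in positions $a+1,a+2$ destroys the descent at
$a$ exactly when $w(a)<w(a+2)$. In this case $w$ fixes
$a+2,\ldots,n$, and it is determined by the value $w(a+1)=a+1-j$,
where $1\le j\le a$. Its length is $j$. \qquad$\square$

\medskip
For $a=1$ the module $\mathcal K_1$ is generated by $\Gamma_1$, and we
recover (1). The next corollary shows that sequences of the form (1)
are the only ones that are exact at every place.

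\begin{corollary}
Let the coefficients be standard and the Dynkin diagram connected. Let
$J_i=J_{i-1}\sqcup\{s_i\}$ for $i=1,\ldots,m$, where $m\ge1$ and
consecutive $s_i$ are neighbors. The sequence
$0\to\cH(J_0)\to\cdots\to\cH(J_m)\to0$ of the maps $\mathbf d_{s_i}$
is exact if and only if $W$ has type $A_m$ and $s_1,\ldots,s_m$ is its
whole diagram.
\end{corollary}
{\bf Proof.} Sufficiency is contained in Theorem~3. Conversely, let
$r$ be a neighbor of $s_i$ different from $s_{i\pm1}$. Exactness at
$\cH(J_i)$ forces $r\in J_{i-1}$, while exactness at $\cH(J_{i-1})$
forces $r\notin J_{i-1}$. So there is no such $r$, and the diagram is
the chain $s_1,\ldots,s_m$. Its edges are simple by Theorem~3(c).
\qquad$\square$

\medskip
As another example, let $\mathfrak g=\mathfrak{so}(p,q)$,
$\mathfrak{su}(p,q)$ or $\mathfrak{sp}(p,q)$ with $p>q\ge2$. Then $\p$
is the space of $p\times q$ matrices. The gaps are
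$\sigma_1-\sigma_2,\ldots,\sigma_{q-1}-\sigma_q,\sigma_q$, where
$\sigma_1\ge\cdots\ge\sigma_q$ are the singular values. The diagram is
a chain in which only the last edge is multiple. By Theorem~3, the
sequence attached to the sets $\{\sigma_1=\sigma_{k+1}\}$, with
$\sigma_{q+1}=0$, fails to be exact at the single place $k=q-1$. The
sequence attached to the sets $\{\mathrm{rank}\le q-k\}$ fails only at
$k=1$.

\medskip
Finally, consider real symmetric operators with $n\ge3$ and an
arbitrary ring $R$. For $L=\{k+1,k+2\}$, the group $K_L$ acts on the
space $\p_L$ of traceless symmetric $3\times3$ matrices through
$O(3)/\{\pm1\}=SO(3)$. The bundle $V_L$ is thus orientable. So is
$F_L$, because $V_L\times(0,\infty)^{S\setminus L}$ is open in $\p$.
We get an integral class $\Gamma_L$ of degree 5, dual to the locus
$\lambda_{k+1}=\lambda_{k+3}$. Put $\cH_k=\cH([1,k])$ for
$0\le k\le n-1$, and $\cH_k=0$ for other $k$. Let
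$\mathbf t_k:\cH_k\to\cH_{k+2}$ be the product with
$\Gamma_{\{k+1,k+2\}}$ for $0\le k\le n-3$, and zero for other $k$.

\begin{theorem}
The sequences
$$
0\to\cH_0\stackrel{\mathbf t_0}{\to}\cH_2
\stackrel{\mathbf t_2}{\to}\cH_4\to\cdots,\qquad
0\to\cH_1\stackrel{\mathbf t_1}{\to}\cH_3
\stackrel{\mathbf t_3}{\to}\cH_5\to\cdots
$$
are complexes. They are exact if $2$ is invertible in $R$. For
$R=\mathbb Z$, the homology at $\cH_k$ is a direct sum of
$\binom{n-3}{k-1}$ copies of $\mathbb Z_2$.
\end{theorem}
{\bf Proof.} A permutation with descent set $[1,k]$ decreases down to
$w(k+1)=1$ and then increases. It is determined by the $k$-element set
$X=\{w(1),\ldots,w(k)\}\subset[2,n]$. Its length is
$\sum_{x\in X}(x-1)$, so the generator $[X]=[w]$ has degree
$\sum_{x\in X}x$.

Two such permutations have consecutive lengths and differ by a
transposition exactly when the second set is obtained from $X$ by
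replacing some $x\in X$ with $x+1\notin X$. The entries standing
between $x$ and $x+1$ are $1,\ldots,x-1$, so their positions differ by
$x$. By Theorem~1 and Proposition~1, the differential of $\cC([1,k])$
is
$$
\delta[X]=\sum_x\pm2\,\bigl[(X\setminus\{x\})\cup\{x+1\}\bigr],
\eqno(9)
$$
where $x$ runs over the even elements of $X$ such that $x<n$ and
$x+1\notin X$. In particular $\delta$ preserves the number
$i=|X\cap\{2,3\}|$. We obtain a direct sum of complexes
$$
\cC([1,k])=\cC^0_k\oplus\cC^1_k\oplus\cC^2_k ,
$$
where the upper index is $i$.

Right multiplication by $w_{\{k+1,k+2\}}$ reverses the entries in
positions $k+1,k+2,k+3$. The result has descent set $[1,k+2]$ exactly
when $k=0$ or $w(k)>w(k+3)$, that is, when $X\cap\{2,3\}=\emptyset$.
Its set is then $X\cup\{2,3\}$. By Theorem~2, $\mathbf t_k$ is induced
by a map that takes $\cC^0_k$ isomorphically onto $\cC^2_{k+2}$ and
kills $\cC^1_k\oplus\cC^2_k$. Note that $\cC_k^0=0$ for $k>n-3$ and
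$\cC_k^2=0$ for $k<2$. Hence our sequences are complexes, and their
homology at $\cH_k$ is the cohomology of $\cC^1_k$.

Over $\mathbb Z$ we can write $\delta=2\delta'$, where
$\delta'\delta'=0$. Let $\mathcal P\subset\cC_k^1$ be spanned by the
$[X]$ with $2\in X$ and $3\notin X$; its rank is $\binom{n-3}{k-1}$.
By (9), the composition of $\delta'|_{\mathcal P}$ with the projection
onto $\cC_k^1/\mathcal P$ is an isomorphism: up to sign, it replaces
$2$ with $3$. Therefore $\cC_k^1=\mathcal P\oplus\delta'\mathcal P$,
and $\delta$ is twice an isomorphism of the first summand onto the
second. The cohomology of this complex is $\mathcal P/2\mathcal P$.
Its tensor product with $R$ is acyclic if 2 is invertible in $R$.
\qquad$\square$

\appendix

\section{Borel--Moore homology}

We use the following properties of the Borel--Moore homology of
locally closed subsets of $\p$; see \cite[Ch.~IX]{Iv} and
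\cite[\S19.1]{Fu}.

\smallskip\noindent
(A1) For closed $Y\subset\p$ we have
$H^i(\p,\p\setminus Y)=\bar H_{\dim\p-i}(Y)$. A closed subset
$Y'\subset Y$ gives a long exact sequence formed by the groups
$\bar H(Y')$, $\bar H(Y)$, $\bar H(Y\setminus Y')$. It is natural for
closed inclusions and for restrictions to open subsets. Also
$\bar H(Y\times[0,\infty))=0$.

\smallskip\noindent
(A2) Let $Y^q$ be a finite decreasing filtration of $Y$ by closed
sets, and suppose that $\bar H_i(Y^q\setminus Y^{q+1})=0$ for
$i\ne i_0-q$. As for cellular homology, the groups of the layers and
the connecting homomorphisms form a complex whose homology is
$\bar H(Y)$. This identification is natural with respect to maps of
the long exact sequences of the filtration.

\smallskip\noindent
(A3) Let $Z$ be closed. A class $\Gamma\in H^c(\p,\p\setminus Z)$
defines cap products $\bar H_i(Y)\to\bar H_{i-c}(Y\cap Z)$, which
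depend only on the restriction of $\Gamma$ to $(Y,Y\setminus Z)$. They
commute, up to sign, with the maps of the sequences in (A1). For
closed $Y$ they correspond under duality to the cup product with
$\Gamma$.

\section{Weyl groups}

(B1) By the subword property, $v<w$ implies
$d(w)-d(v)\ge\min_s\mu_s$. A coset $wW_L$ has a unique shortest
element $u$, characterized by $D(u)\cap L=\emptyset$. It has a unique
longest element $\hat w=uw_L$, characterized by $L\subset D(\hat w)$.
For $y\in W_L$ we have $u\le uy\le\hat w$ and $d(uy)=d(u)+d(y)$.
Finally, $v\le w$ implies $\hat v\le\hat w$. See \cite[Ch.~2]{BjBr};
the last statement is the monotonicity of the shortest
representatives, transformed by $w\mapsto w_Sw$.

\smallskip\noindent
(B2) Let $\nu_s\in\mathfrak a$ be the unit vector in the direction of
$\alpha_s$, so that $\langle\nu_r,\nu_s\rangle=-\cos(\pi/m_{rs})$. A
regular vector $H\in\mathfrak a$ {\it represents} the unique $w\in W$
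for which $wH$ lies in the positive chamber. Every $w$ is represented
in this way. The coordinates $h_s=\langle\nu_s,H\rangle$ take all
values in $\mathbb R^S$ outside finitely many hyperplanes. Since
$h_s=\langle w\nu_s,wH\rangle$, we have
$$
D(w)=\{s:h_s<0\}.
$$
The element $ws$ is represented by $sH=H-2h_s\nu_s$, whose coordinates
are
$$
h'_s=-h_s,\qquad h'_r=h_r+2\cos(\pi/m_{rs})\,h_s\quad(r\ne s).
$$
In particular, $s\notin D(w)$ implies $D(ws)\subset D(w)\cup\{s\}$.

\end{document}
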